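\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathrsfs}

\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem*{thmc}{Theorem~C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\power}{\mathscr{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\pp}{\mathrm{pp}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\Add}{\mathrm{Add}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TP}{\mathsf{TP}}
\newcommand{\SCH}{\mathsf{SCH}}
\newcommand{\SSH}{\mathsf{SSH}}
\newcommand{\NSP}{\mathsf{NSP}}
\newcommand{\cNSP}{\mathsf{cNSP}}

\title{Narrow systems and countable products of regular cardinals}
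\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Lambie-Hanson proved that a two-cardinal narrow system property implies Shelah's Strong
  Hypothesis, obtaining $\pp(\mu) = \mu^+$ from a system indexed by $\power_\kappa \mu^+$.
  We simplify the index set in two ways. First, concrete systems on $\power_\kappa \mu$ suffice.
  This gives a local form of Solovay's theorem: if $\kappa$ is mildly $\lambda$-ineffable, then
  $\lambda^{<\kappa} \leq \lambda^+$, whatever the cofinality of $\lambda$. Second, the Singular
  Cardinals Hypothesis follows from the narrow system property for countable products of regular
  cardinals. The reason is that such products account for all strongly unbounded subadditive
  $\omega$-colorings of sufficiently directed orders. Both results are sharp: consistently,
  neither the orders $\power_\kappa \lambda$ for $\lambda < \mu$ nor the regular cardinals
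  themselves detect a failure of the Singular Cardinals Hypothesis at $\mu$.
\end{abstract}

\maketitle

\section{Introduction}

Solovay \cite{solovay} proved that the Singular Cardinals Hypothesis ($\SCH$) holds above a
strongly compact cardinal. Much later work, such as Viale's derivation of $\SCH$ from the Proper
Forcing Axiom \cite{viale}, has aimed to isolate the compactness that is responsible for this.
One candidate is the following property, which characterizes strong compactness at inaccessible
cardinals.

\begin{definition}
  Let $\kappa$ be regular and uncountable, and let $\lambda \geq \kappa$. A \emph{thin
  $(\kappa,\lambda)$-tree} is a sequence $\langle T_x \mid x \in \power_\kappa \lambda \rangle$
  with $T_x \subseteq \power(x)$ and $0 < |T_x| < \kappa$, such that $t \cap x \in T_x$ whenever
  $x \subseteq y$ and $t \in T_y$. The principle $\TP(\kappa,\lambda)$ says that, for every such
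  tree, some $b \subseteq \lambda$ satisfies $b \cap x \in T_x$ for all $x$. We write
  $\TP_\kappa$ if $\TP(\kappa,\lambda)$ holds for all $\lambda \geq \kappa$.
\end{definition}

\begin{question} \label{tp_q}
  For regular $\kappa \geq \omega_2$, does $\TP_\kappa$ imply $\SCH$ above $\kappa$?
\end{question}

Lambie-Hanson \cite{lh} approached this question by extending the narrow systems of Magidor and
Shelah \cite{magidor_shelah} from ordinals to directed orders. We recall his definitions. By
\cite[\S 3]{lh}, it is enough to consider systems with one relation.

\begin{definition} \label{system_def}
  Let $\Lambda$ be a directed partial order with no maximal element. A \emph{$\Lambda$-system}
  consists of pairwise disjoint nonempty sets $S_u$, for $u \in \Lambda$, and a transitive
  relation $\prec$ on their union, such that, for $r \in S_u$, $s \in S_v$ and any $t$:
  \begin{itemize}
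    \item if $r \prec s$, then $u < v$;
    \item if $r, s \prec t$ and $u \leq v$, then $r \preceq s$;
  \end{itemize}
  and such that, whenever $u < v$, some element of $S_u$ lies below some element of $S_v$. Its
  \emph{width} is $\sup_u |S_u|$. A \emph{cofinal branch} is a set that meets cofinally many
  $S_u$ and in which any two elements have a common $\preceq$-upper bound. A system of width
  $\theta$ is \emph{narrow} if every subset of $\Lambda$ of size $\theta^+$ is bounded.
  $\NSP(\Lambda)$ says that all narrow $\Lambda$-systems have cofinal branches.

  A \emph{concrete $\power_\kappa \lambda$-system} is a sequence $\langle S_x \mid x \in A
  \rangle$, where $A$ is cofinal in $\power_\kappa \lambda$ and $\emptyset \neq S_x \subseteq
  \power(x)$, such that, for $x \subseteq y$ in $A$, some $t \in S_y$ has $t \cap x \in S_x$.
  $\cNSP(\power_\kappa \lambda)$ says that, whenever $(\sup_x |S_x|)^+ < \kappa$, there is
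  $b \subseteq \lambda$ with $b \cap x \in S_x$ for cofinally many $x \in A$. We write
  $\cNSP_\kappa$ if this holds for all $\lambda \geq \kappa$.
\end{definition}

Theorem A of \cite{lh} states that, for regular $\kappa \geq \omega_2$, $\cNSP_\kappa$ implies
Shelah's Strong Hypothesis ($\SSH$) above $\kappa$, that is, $\pp(\mu) = \mu^+$ for all singular
$\mu > \kappa$. For $\mu$ of countable cofinality, the proof uses a system on
$\power_\kappa \mu^+$. So do the two later refinements of the hypothesis, one in terms of
subadditive colorings \cite[\S 4]{lh} and one, due to Adkisson \cite{adkisson}, in terms of the
trees generated by concrete systems. Our main theorem reaches the same conclusion from systems
that live below $\mu$. Products are ordered coordinatewise, and their factors need not be distinct.

\begin{thma}
  Suppose that $\kappa \geq \omega_2$ is regular and $\mu > \kappa$ is singular. Then each of the
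  following implies that $\pp(\mu) = \mu^+$.
  \begin{enumerate}
    \item $\cNSP(\power_\kappa \mu)$ holds.
    \item $\kappa^{\aleph_0} < \mu$, and $\NSP(\prod_{n<\omega} \lambda_n)$ holds for every
    sequence $\langle \lambda_n \mid n < \omega \rangle$ of regular cardinals from
    $[\kappa, \mu)$.
  \end{enumerate}
\end{thma}

Only systems of countable width are used. Clause (1), which is new when $\cf(\mu) = \omega$,
contains the theorem of \cite{lh}. Its proof also shows that, for inaccessible $\kappa$,
$\TP(\kappa,\lambda)$ implies $\lambda^{<\kappa} \leq \lambda^+$ (Corollary \ref{ineffable_cor}).
This hypothesis is also known as mild $\lambda$-ineffability. The case $\cf(\lambda) \geq \kappa$
is due to Usuba \cite{usuba}, and Matet \cite{matet} obtained related bounds on covering numbers.
The proof of clause (2) shows that the narrow system property for countable products of regular
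cardinals $\geq \omega_2$ implies $\SCH$ outright (Corollary \ref{sch_cor}).

Behind clause (2) is a general reduction theorem. The colorings in its statement are defined in
Section \ref{coloring_sec}.

\begin{thmb}
  Suppose that $\kappa$ is regular and uncountable and that $\sigma^{\aleph_0} < \kappa$ for all
  $\sigma < \kappa$. If some $\kappa$-directed partial order carries a strongly unbounded
  subadditive $\omega$-coloring, then so does some product $\prod_{n<\omega} \lambda_n$ of regular
  cardinals $\lambda_n \geq \kappa$.
\end{thmb}

It is natural to try to go further, by lowering $\mu$ in clause (1) or by replacing the products
in clause (2) with single regular cardinals, which would bring us back to the classical narrow
systems of \cite{magidor_shelah, lh_squares}. Neither is possible.

\begin{thmc}
  Suppose that there are infinitely many supercompact cardinals. Then, in a forcing extension,
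  there are an inaccessible cardinal $\rho$ and a strong limit cardinal $\mu > \rho$ of countable
  cofinality such that:
  \begin{enumerate}
    \item $2^\mu > \mu^+$;
    \item $\cNSP(\power_\rho \lambda)$ holds whenever $\rho \leq \lambda < \mu$;
    \item for every regular $\lambda \geq \rho$, every $\lambda$-system of width less than $\rho$
    has a cofinal branch.
  \end{enumerate}
\end{thmc}

We do not answer Question \ref{tp_q}. The trees generated by our systems need not be thin when
$\kappa$ is a successor cardinal.

Section \ref{concrete_sec} proves Theorem A(1). Section \ref{coloring_sec} proves Theorem B and
Theorem A(2), and Section \ref{consistency_sec} proves Theorem C.

\subsection{Notational conventions}
``Almost all $n$'' means all but finitely many $n < \omega$. For sequences
$X = \langle X_n \mid n < \omega \rangle$ and $Y = \langle Y_n \mid n < \omega \rangle$ of sets,
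$X \subseteq^* Y$ means that $X_n \subseteq Y_n$ for almost all $n$. The relations $=^*$,
$\leq^*$ and $<^*$ are understood similarly. A partial order is $\kappa$-directed if each of its
subsets of size less than $\kappa$ is bounded, and $\Lambda^{[2]}$ is the set of pairs $(u,v)$
from $\Lambda$ with $u < v$. By $\SCH$ we mean that $\mu^{\cf(\mu)} = \mu^+$ for every singular
$\mu > 2^{\cf(\mu)}$.

\section{Coherent families and concrete systems} \label{concrete_sec}

Both parts of Theorem A pass through the following notion.

\begin{definition}
  Let $\kappa$ be regular and uncountable, and let $\lambda \geq \kappa$ be a cardinal. A
  \emph{coherent $\power_\kappa \lambda$-family} assigns to each $x \in \power_\kappa \lambda$ a
  sequence $\langle Y^x_n \mid n < \omega \rangle$ of subsets of $x$ in such a way that, whenever
  $x \subseteq y$, we have $Y^y_n \cap x = Y^x_n$ for almost all $n$. A \emph{thread} is a
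  sequence $\langle Y_n \mid n < \omega \rangle$ of subsets of $\lambda$ such that, for each
  $x \in \power_\kappa \lambda$, we have $Y_n \cap x = Y^x_n$ for almost all $n$.
\end{definition}

\begin{lemma} \label{thread_lemma}
  Suppose that $\omega_2 \leq \kappa \leq \mu \leq \lambda$ are cardinals, with $\kappa$ regular.
  Assume either $\cNSP(\power_\kappa \lambda)$, or that $\kappa$ is inaccessible and
  $\TP(\kappa,\lambda)$ holds. Then every coherent $\power_\kappa \mu$-family has a thread.
\end{lemma}

\begin{proof}
  Fix such a family and a bijection $\pi : \omega \times \mu \rightarrow \mu$. The set
  \[
    A := \{x \in \power_\kappa \lambda \mid \pi[\omega \times (x \cap \mu)] = x \cap \mu\}
  \]
  is cofinal in $\power_\kappa \lambda$. For $x \in A$ and $m < \omega$, let
  \[
    t^x_m := \{\pi(n,\xi) \mid m \leq n < \omega, ~ \xi \in Y^{x \cap \mu}_n\},
  \]
  and let $S_x := \{t^x_m \mid m < \omega\}$. If $x \subseteq y$ are in $A$, then
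  $t^y_m \cap x = t^x_m$ for all large $m$. So $\langle S_x \mid x \in A \rangle$ is a concrete
  system of countable width.

  Either assumption provides a set $b \subseteq \lambda$ such that, for every $x \in A$, there are
  $y \in A$ and $m < \omega$ with $x \subseteq y$ and $b \cap x = t^y_m \cap x$. In the first
  case this is immediate. In the second, we follow \cite{adkisson} and pass to the generated tree,
  whose level $x$ is $\{t \cap x \mid x \subseteq y \in A, ~ t \in S_y\}$. It is thin because
  $\kappa$ is inaccessible.

  Let $Y_n := \{\xi < \mu \mid \pi(n,\xi) \in b\}$. Given $z \in \power_\kappa \mu$, choose
  $x \in A$ containing $z$, and take $y$ and $m$ as above. For $n \geq m$ we have
  $Y_n \cap z = Y^{y \cap \mu}_n \cap z$, and the right side equals $Y^z_n$ for almost all $n$.
\end{proof}

The next lemma is our source of coherent families. Its proof is Shelah's club guessing argument
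from pcf theory (see \cite[\S 2]{abraham_magidor}). Lambie-Hanson and Stejskalov\'{a}
\cite{lh_s} used the same argument for covering matrices; see also \cite{sharon_viale}.

\begin{lemma} \label{stable_lemma}
  Suppose that $\tau$ is an infinite cardinal, $|x| \leq \tau$, and $\lambda > \tau^{+3}$ is
  regular. For $\beta < \lambda$, let $X^\beta$ be an $\omega$-sequence of subsets of $x$.
  Assume that:
  \begin{enumerate}
    \item[(a)] $X^\alpha \subseteq^* X^\beta$ for all $\alpha < \beta < \lambda$;
    \item[(b)] for each $\gamma < \lambda$ of cofinality $\tau^{+3}$, there is a club
    $C \subseteq \gamma$ such that $\bigcup_{\alpha \in C} X^\alpha_n \subseteq X^\gamma_n$ for
    almost all $n$.
  \end{enumerate}
  Then there is $\alpha < \lambda$ such that $X^\beta =^* X^\alpha$ for all
  $\beta \in [\alpha, \lambda)$.
\end{lemma}

\begin{proof}
  Suppose not. Let $S := \{\delta < \tau^{+3} \mid \cf(\delta) = \tau^+\}$. By Shelah's club
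  guessing theorem \cite{shelah}, there are clubs $c_\delta \subseteq \delta$ of order type
  $\tau^+$, for $\delta \in S$, such that every club in $\tau^{+3}$ contains some $c_\delta$.

  We define an increasing continuous sequence $\langle \beta_\xi \mid \xi < \tau^{+3} \rangle$ in
  $\lambda$, starting with $\beta_0 = 0$. Once $\beta_\xi$ is known, define a sequence
  $U(\delta,\xi)$ for each $\delta \in S$ by
  \[
    U(\delta,\xi)_n := \bigcup \{X^{\beta_\eta}_n \mid \eta \in c_\delta \cap (\xi+1)\}.
  \]
  Call $U(\delta,\xi)$ \emph{bounded} if $U(\delta,\xi) \subseteq^* X^\beta$ for some
  $\beta < \lambda$. As $|S| < \lambda$, a single $\beta \geq \beta_\xi$ witnesses this for all
  $\delta$ for which $U(\delta,\xi)$ is bounded. Choose $\beta_{\xi+1} > \beta$ with
  $X^{\beta_{\xi+1}} \not\subseteq^* X^\beta$. Then
  $X^{\beta_{\xi+1}} \not\subseteq^* U(\delta,\xi)$ whenever $U(\delta,\xi)$ is bounded.

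  Let $\gamma := \sup_\xi \beta_\xi$, take $C$ as in (b), and find $\delta \in S$ such that
  $\beta_\eta \in C$ for all $\eta \in c_\delta$. Then every $U(\delta,\xi)$ is bounded, as
  witnessed by $\gamma$. If $\xi < \xi'$ are in $c_\delta$, then
  $X^{\beta_{\xi+1}} \subseteq^* X^{\beta_{\xi'}} \subseteq^* U(\delta,\xi')$, so
  $U(\delta,\xi') \neq U(\delta,\xi)$. Thus $\langle U(\delta,\xi) \mid \xi \in c_\delta \rangle$
  yields a strictly increasing $\tau^+$-sequence of subsets of $\omega \times x$, which is
  impossible.
\end{proof}

We use two further results of Shelah \cite[Chapter II]{shelah}.

\begin{fact} \label{pcf_fact}
  Let $\mu$ be a singular cardinal.
  \begin{enumerate}
    \item If $\cf(\mu) = \omega$, there is an increasing sequence
    $\langle \mu_n \mid n < \omega \rangle$ of uncountable regular cardinals with limit $\mu$ such
    that $\prod_n \mu_n$ has a $<^*$-increasing, $<^*$-cofinal sequence of length $\mu^+$.
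    \item If $\cf(\mu) > \omega$ and $\pp(\nu) = \nu^+$ for stationarily many $\nu < \mu$, then
    $\pp(\mu) = \mu^+$.
  \end{enumerate}
\end{fact}

The following theorem is modeled on Viale's use of covering matrices \cite{viale}. The new point
is to move the matrix from $\mu^+$ down to $\mu$ along a scale.

\begin{theorem} \label{cover_thm}
  Suppose that $\cf(\mu) = \omega$, that $\kappa < \mu$ is regular and uncountable, and that every
  coherent $\power_\kappa \mu$-family has a thread. Then there is
  $\mc C \subseteq \power_\mu \mu$ of size at most $\mu^+$ such that every countable subset of
  $\mu$ is contained in a member of $\mc C$. Consequently,
  \[
    \pp(\mu) = \mu^+ \quad \text{and} \quad
    \mu^{\aleph_0} \leq \mu^+ \cdot \sup_{\tau < \mu} \tau^{\aleph_0}.
  \]
\end{theorem}

\begin{proof}
  Let $\langle \mu_n \mid n < \omega \rangle$ and $\langle f_\beta \mid \beta < \mu^+ \rangle$ be
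  given by Fact \ref{pcf_fact}(1). Let $C_0 := \emptyset$ and $C_{\alpha+1} := \{\alpha\}$, and, for
  limit $\beta < \mu^+$, let $C_\beta$ be a club in $\beta$ of order type $\cf(\beta) < \mu$. By
  recursion on $\beta < \mu^+$, define
  \[
    X^\beta_n :=
    \begin{cases}
      \ran(f_\beta) \cup \bigcup_{\alpha \in C_\beta} X^\alpha_n & \text{if } |C_\beta| < \mu_n, \\
      \ran(f_\beta) & \text{otherwise.}
    \end{cases}
  \]
  Induction on $\beta$ shows that $X^\beta_n$ is a subset of $\mu$ of size less than $\mu_n$, and
  that $X^\alpha \subseteq^* X^\beta$ for $\alpha < \beta$.

  For $x \in \power_\kappa \mu$, Lemma \ref{stable_lemma} applies to the sequences
  $\langle X^\beta_n \cap x \mid n < \omega \rangle$. Let $\beta_x < \mu^+$ be a point from which
  they are constant modulo finite, and set $Y^x_n := X^{\beta_x}_n \cap x$. Given
  $x \subseteq y$, comparison with $X^\beta$ for some $\beta \geq \beta_x, \beta_y$ shows that
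  $Y^y_n \cap x = Y^x_n$ for almost all $n$. The family is therefore coherent. Let
  $\langle Y_n \mid n < \omega \rangle$ be a thread.

  Fix $\alpha < \mu^+$, let $x := \ran(f_\alpha)$, and take $\beta \geq \alpha, \beta_x$. For
  almost all $n$, we have $Y_n \cap x = X^\beta_n \cap x = x$. Hence there is $m < \omega$ such
  that $Z := \bigcap_{n \geq m} Y_n$ contains $\ran(f_\alpha)$ for unboundedly many
  $\alpha < \mu^+$. These $f_\alpha$ are $<^*$-cofinal in $\prod_n \mu_n$, so $Z \cap \mu_n$ is
  unbounded in $\mu_n$ for almost all $n$. In particular, $|Z| = \mu$. If $z \subseteq Z$ is
  countable, then $z = Y_n \cap z \subseteq X^{\beta_z}_n$ for almost all $n$. So we obtain
  $\mc C$ by transferring the sets $X^\beta_n \cap Z$ along a bijection from $Z$ to $\mu$.

  The bound on $\mu^{\aleph_0}$ follows at once. To compute $\pp(\mu)$, let $a$ be a countable
  cofinal set of regular cardinals in $\mu$, and let $D$ be an ultrafilter on $a$ containing no
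  bounded set. If $g \in \prod a$ and $\ran(g) \subseteq X \in \mc C$, then
  $g(\theta) \leq \sup(X \cap \theta) < \theta$ for all $\theta \in a$ above $|X|$. Thus
  $\cf(\prod a / D) \leq \mu^+$.
\end{proof}

\begin{proof}[Proof of Theorem A(1)]
  By Lemma \ref{thread_lemma} and Theorem \ref{cover_thm}, $\pp(\nu) = \nu^+$ for every cardinal
  $\nu \in (\kappa, \mu]$ of countable cofinality. If $\cf(\mu) > \omega$, apply Fact
  \ref{pcf_fact}(2).
\end{proof}

\begin{corollary} \label{ineffable_cor}
  Suppose that $\kappa$ is inaccessible and $\TP(\kappa,\lambda)$ holds. Then
  $\lambda^{<\kappa} = \lambda$ if $\cf(\lambda) \geq \kappa$, and
  $\lambda^{<\kappa} = \lambda^+$ otherwise.
\end{corollary}

\begin{proof}
  We prove the formula for all cardinals $\nu \in [\kappa,\lambda]$ by induction. The cases in
  which $\cf(\nu) \geq \kappa$ are routine. If $\cf(\nu) < \kappa$, then $\tau^{<\kappa} < \nu$ for
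  all $\tau < \nu$, so $\nu^{<\kappa} = \nu^{\cf(\nu)}$. When $\cf(\nu) = \omega$, this is $\nu^+$
  by Lemma \ref{thread_lemma} and Theorem \ref{cover_thm}. When $\cf(\nu) > \omega$, it is $\nu^+$
  by Silver's theorem \cite[Chapter 8]{jech}, since $\tau^{\cf(\tau)} = \tau^+$ for stationarily
  many $\tau < \nu$.
\end{proof}

\section{Subadditive colorings of products} \label{coloring_sec}

\begin{definition}[\cite{lh}]
  Let $\Lambda$ be a directed partial order. A coloring $c : \Lambda^{[2]} \rightarrow \omega$ is
  \emph{subadditive} if, whenever $u < v < w$,
  \[
    c(u,w) \leq \max\{c(u,v), c(v,w)\} \quad \text{and} \quad c(u,v) \leq \max\{c(u,w), c(v,w)\}.
  \]
  It is \emph{strongly unbounded} if it is unbounded on $\Gamma^{[2]}$ for every cofinal
  $\Gamma \subseteq \Lambda$.
\end{definition}

\begin{fact}[{\cite[\S 4]{lh}}] \label{nsp_fact}
  If $\Lambda$ is $\omega_2$-directed and $\NSP(\Lambda)$ holds, then $\Lambda$ carries no strongly
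  unbounded subadditive $\omega$-coloring.
\end{fact}

Threads rule out such colorings on all sufficiently directed orders.

\begin{lemma} \label{directed_lemma}
  Suppose that every coherent $\power_\kappa \lambda$-family has a thread. Then no
  $\kappa$-directed partial order of size at most $\lambda$ carries a strongly unbounded
  subadditive $\omega$-coloring.
\end{lemma}

\begin{proof}
  Let $c$ be a subadditive coloring of such an order $\Lambda$. We may assume that $\Lambda$ has no
  maximal element and that its underlying set is contained in $\lambda$. For
  $x \in \power_\kappa \lambda$, choose a strict upper bound $v_x$ of $x \cap \Lambda$, and let
  \[
    Y^x_n := \{u \in x \cap \Lambda \mid c(u,v_x) \leq n\}.
  \]
  Suppose that $x \subseteq y$, $v > v_x, v_y$, and $n \geq c(v_x,v), c(v_y,v)$. For
  $u \in x \cap \Lambda$, subadditivity shows that the inequalities $c(u,v_x) \leq n$,
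  $c(u,v) \leq n$ and $c(u,v_y) \leq n$ are equivalent. So the family is coherent. Let
  $\langle Y_n \mid n < \omega \rangle$ be a thread.

  Each $u \in \Lambda$ belongs to almost all $Y_n$. As $\Lambda$ is $\omega_1$-directed, the set
  $\Gamma := \Lambda \cap \bigcap_{n \geq m} Y_n$ is cofinal for some $m$. If $z \subseteq \Gamma$
  is countable, then $z = Y^z_n$ for some $n$, and then $c \leq n$ on $z^{[2]}$ by subadditivity.
  Being bounded on every countable subset of $\Gamma$, $c$ is bounded on $\Gamma^{[2]}$.
\end{proof}

We come to the main result of this section. We shall build a thread by extending its initial
segments, in all $\omega$ coordinates at once. Since eventual domination is ill-founded, this
cannot be done by an ordinary induction. We use instead an argument patterned on Shelah's
construction of exact upper bounds.

\begin{theorem} \label{product_thm}
  Suppose that $\kappa$ is regular and uncountable, that $\sigma^{\aleph_0} < \kappa$ for all
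  $\sigma < \kappa$, and that $\lambda \geq \kappa$ is a cardinal. Assume that no product
  $\prod_{n<\omega} \lambda_n$ of regular cardinals from $[\kappa,\lambda]$ carries a strongly
  unbounded subadditive $\omega$-coloring. Then every coherent $\power_\kappa \lambda$-family has
  a thread.
\end{theorem}

\begin{proof}
  Fix a coherent family $\langle Y^x_n \mid x \in \power_\kappa \lambda, ~ n < \omega \rangle$.
  Below, $Z$ and $Z'$ are $\omega$-sequences of subsets of $\lambda$, and $g$, $h$ and $w$ are
  functions from $\omega$ to $\lambda + 1$. Write $g \ll h$ if, for every $n$, either
  $g(n) < h(n)$ or $g(n) = 0$. Let $g^+(n) := \min\{g(n)+1, \lambda\}$.

  Say that $Z$ is \emph{correct below $g$} if, for each $x \in \power_\kappa \lambda$,
  \[
    Z_n \cap x \cap g(n) = Y^x_n \cap g(n) \quad \text{for almost all } n.
  \]
  By coherence, it is enough to check this for cofinally many $x$. Call $g$ \emph{good} if some $Z$
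  is correct below $g$. We must show that the constant function $\lambda$ is good. Note that, if
  $g$ is good and $g' \leq^* g$, then $g'$ is good. We need three more observations.
  \begin{enumerate}
    \item[(i)] \emph{If $Z$ and $Z'$ are correct below $g$, then $Z_n \cap g(n) = Z'_n \cap g(n)$
    for almost all $n$.} To see this, test both sequences on a countable $x$ that contains a point
    of disagreement below $g(n)$ for each $n$ for which there is one.
    \item[(ii)] \emph{If $g$ is good, then so is $g^+$.} Indeed, let $Z$ be correct below $g$, and
    let $x := \ran(g) \cap \lambda$. The sets $(Z_n \cap g(n)) \cup (Y^x_n \cap \{g(n)\})$ form a
    sequence that is correct below $g^+$.
    \item[(iii)] \emph{Suppose that, for each $f \ll h$, $Z$ is correct below some $g$ such that
    $f(n) < g(n)$ whenever $h(n) > 0$. Then $Z$ is correct below $h$.} Otherwise, there are $x$
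    and $f \ll h$ such that, for infinitely many $n$, the ordinal $f(n)$ is less than $h(n)$ and
    belongs to $(Z_n \cap x) \triangle Y^x_n$. This contradicts correctness below the
    corresponding $g$.
  \end{enumerate}

  \begin{claim} \label{glue_claim}
    If $\mc G$ is a set of fewer than $\kappa$ good functions, then a single $Z$ is correct below
    every member of $\mc G$.
  \end{claim}

  \begin{proof}
    For $g \in \mc G$, let $Z^g$ be correct below $g$. Choose $x \in \power_\kappa \lambda$ such
    that, for all $g, g' \in \mc G$ and $n < \omega$, if $Z^g_n$ and $Z^{g'}_n$ differ below
    $\min\{g(n), g'(n)\}$, then $x$ contains a witness. For $g \in \mc G$, fix $n_g$ such that
    $Z^g_n \cap x \cap g(n) = Y^x_n \cap g(n)$ for all $n \geq n_g$. By the choice of $x$, if
    $n \geq n_g, n_{g'}$, then $Z^g_n$ and $Z^{g'}_n$ agree below $\min\{g(n), g'(n)\}$. Let
    \[
      Z_n := \bigcup \{Z^g_n \cap g(n) \mid g \in \mc G, ~ n_g \leq n\}.
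    \]
    Then $Z_n \cap g(n) = Z^g_n \cap g(n)$ for all $g \in \mc G$ and $n \geq n_g$.
  \end{proof}

  \begin{claim} \label{max_claim}
    For every $Z$, there is $w$ such that $Z$ is correct below $w$, and $g \leq^* w$ whenever $Z$
    is correct below $g$.
  \end{claim}

  \begin{proof}
    For $x \in \power_\kappa \lambda$, let $w_x(n)$ be the least element of
    $(Z_n \cap x) \triangle Y^x_n$, or $\lambda$ if this set is empty. By coherence,
    $x \subseteq y$ implies $w_y \leq^* w_x$.

    Suppose that each $x$ has a superset $y$ with $w_y \neq^* w_x$. Since
    $(2^{\aleph_0})^+ \leq \kappa$, we can then build a $\subseteq$-increasing sequence
    $\langle x_\alpha \mid \alpha < (2^{\aleph_0})^+ \rangle$ in $\power_\kappa \lambda$ with
    $w_{x_{\alpha+1}} \neq^* w_{x_\alpha}$ for all $\alpha$. Color each pair $\alpha < \beta$ by
    some $n$ for which $w_{x_\beta}(n) < w_{x_\alpha}(n)$. The Erd\H{o}s--Rado theorem gives an
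    infinite homogeneous set, and hence an infinite decreasing sequence of ordinals.

    So there is $x$ such that $w_y =^* w_x$ for all $y \supseteq x$. The function $w := w_x$ is as
    required.
  \end{proof}

  \begin{claim} \label{limit_claim}
    If every $g \ll h$ is good, then $h$ is good.
  \end{claim}

  \begin{proof}
    Let $A := \{n < \omega \mid \cf(h(n)) \geq \kappa\}$. Let $h_0$ agree with $h$ on $A$, let
    $h_1$ agree with $h$ off $A$, and let both be $0$ elsewhere. By Claim \ref{glue_claim}, it
    suffices to show that $h_0$ and $h_1$ are good.

    For $h_1$, let $K_n$ be a cofinal subset of $h_1(n)$ of size less than $\kappa$ if
    $h_1(n) > 0$, and let $K_n := \{0\}$ otherwise. Our assumptions on $\kappa$ give
    $|\prod_n K_n| < \kappa$. By (ii) and Claim \ref{glue_claim}, some $Z$ is correct below $g^+$
    for all $g \in \prod_n K_n$. By (iii), $Z$ is correct below $h_1$.

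    For $h_0$, we may assume that $A$ is infinite. Let $\Lambda := \prod_{n \in A} \cf(h(n))$, and
    fix increasing cofinal maps $e_n : \cf(h(n)) \rightarrow h(n)$ for $n \in A$. For
    $u \in \Lambda$, let $g_u(n) := e_n(u(n))$ on $A$ and $g_u(n) := 0$ off $A$. Then
    $g_u \ll h$, so some $Z^u$ is correct below $g_u$. For $u < v$, use (i) to define $c(u,v)$ as
    the least $m$ such that
    \[
      Z^u_n \cap g_u(n) = Z^v_n \cap g_u(n) \quad \text{for all } n \geq m.
    \]
    If $u < v < v'$ and $n \geq c(v,v')$, then $Z^v_n$ and $Z^{v'}_n$ agree below $g_u(n)$, so
    $Z^u_n$ agrees there with both or with neither. It follows that $c$ is subadditive.

    By hypothesis, there are a cofinal $\Gamma \subseteq \Lambda$ and $m < \omega$ such that
    $c \leq m$ on $\Gamma^{[2]}$. Let $Z_n := \bigcup_{u \in \Gamma} (Z^u_n \cap g_u(n))$. Any two
    elements of $\Gamma$ have a strict upper bound in $\Gamma$, so
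    $Z_n \cap g_u(n) = Z^u_n \cap g_u(n)$ for all $u \in \Gamma$ and $n \geq m$. Thus $Z$ is
    correct below $g_u$ for every $u \in \Gamma$. By (iii), it is correct below $h_0$.
  \end{proof}

  Let $\chi$ be a large regular cardinal. Let $N$ be an elementary submodel of $H(\chi)$ of size
  $2^{\aleph_0}$ that is closed under $\omega$-sequences and contains $\kappa$, $\lambda$ and our
  coherent family. Since $|N| < \kappa$, Claims \ref{glue_claim} and \ref{max_claim} give a good
  $w$ such that $g \leq^* w$ for every good $g \in N$. Let $h(n)$ be the least ordinal in $N$ that
  is $\geq w(n)$. Then $h \in N$.

  If $g \in N$ and $g \ll h$, then all values of $g$ lie in $N$. So $g \leq w$ everywhere, and $g$
  is good. By elementarity, every $g \ll h$ is good. By Claim \ref{limit_claim} and (ii), $h$ and
  $h^+$ are good. As $h^+ \in N$, we get $h^+ \leq^* w \leq h$. Therefore $h(n) = \lambda$ for
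  almost all $n$, and the constant function $\lambda$ is good.
\end{proof}

\begin{proof}[Proof of Theorem B]
  Suppose that no product as in the statement carries such a coloring. Apply Theorem
  \ref{product_thm} and then Lemma \ref{directed_lemma} for every $\lambda \geq \kappa$.
\end{proof}

\begin{proof}[Proof of Theorem A(2)]
  Let $\kappa' := (\kappa^{\aleph_0})^+$. Then $\kappa' < \mu$, and $\sigma^{\aleph_0} < \kappa'$
  for all $\sigma < \kappa'$. Let $\nu \in (\kappa', \mu]$ be a cardinal of countable cofinality.
  The regular cardinals in $[\kappa', \nu]$ all lie in $[\kappa,\mu)$. By Fact \ref{nsp_fact} and
  Theorem \ref{product_thm}, every coherent $\power_{\kappa'} \nu$-family has a thread. Theorem
  \ref{cover_thm} now gives $\pp(\nu) = \nu^+$. If $\cf(\mu) > \omega$, apply Fact
  \ref{pcf_fact}(2).
\end{proof}

This proof uses the narrow system property only to exclude colorings of the products. By Lemmas
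\ref{thread_lemma} and \ref{directed_lemma}, that weaker hypothesis is a consequence of
$\cNSP_\kappa$.

\begin{corollary} \label{sch_cor}
  Suppose that $\NSP(\prod_{n<\omega} \lambda_n)$ holds for every sequence of regular cardinals
  $\lambda_n \geq \omega_2$. Then $\SCH$ holds.
\end{corollary}

\begin{proof}
  By the preceding proof with $\kappa = \omega_2$, the conclusion of Theorem \ref{cover_thm} holds
  for every $\mu > 2^{\aleph_0}$ of countable cofinality. Induction on the cardinals
  $\mu \geq 2^{\aleph_0}$ then gives $\mu^{\aleph_0} = \mu$ when $\cf(\mu) > \omega$ and
  $\mu^{\aleph_0} = \mu^+$ when $\cf(\mu) = \omega$. By Silver's theorem \cite[Chapter 8]{jech},
  $\SCH$ follows from its instances at countable cofinality.
\end{proof}

\section{A consistency result} \label{consistency_sec}

For Theorem C we use Neeman's version \cite{neeman} of the forcing of Gitik and Sharon
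\cite{gitik_sharon}, with an additional supercompact cardinal below. The branch argument adapts
Neeman's proof of the tree property at $\mu^+$ to systems of arbitrary regular height above $\mu$.

Let $\rho < \kappa = \kappa_0 < \kappa_1 < \cdots$ be supercompact, and let
$\nu := \sup_n \kappa_n$. By \cite{laver}, we may assume that $\rho$ and $\kappa$ remain
supercompact after $\kappa$-directed closed forcing. Let $V_1$ be an extension of $V$ by
$\Add(\kappa, \nu^{++})$.

In $V_1$, let $\P$ be the diagonal Prikry forcing of \cite{neeman}, defined from normal fine
measures $U_n$ on $\power_\kappa \kappa_n$. A condition consists of a \emph{stem}
$\langle x_0, \ldots, x_{\ell-1} \rangle$ and sets $A_n \in U_n$ for $n \geq \ell$. Here
$x_n \in \power_\kappa \kappa_n$, $x_n \cap \kappa$ is inaccessible, $x_n \subseteq x_{n+1}$, and
$|x_n| < x_{n+1} \cap \kappa$. A condition is extended by lengthening its stem with elements of the
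sets $A_n$ and shrinking the remaining sets. An extension with the same stem is \emph{direct}.

\begin{fact}[\cite{gitik_sharon, neeman}] \label{prikry_fact}
  Every statement of the forcing language can be decided by a direct extension of any given
  condition. Fewer than $\kappa$ conditions with the same stem have a common direct extension, and
  $\P$ has the $\nu^+$-cc. The forcing adds no bounded subsets of $\kappa$, gives $\kappa$
  countable cofinality, and makes $\nu^+$ the successor of $\kappa$.
\end{fact}

\begin{theorem} \label{branch_thm}
  Suppose that $\theta < \kappa$ and that $\lambda > \nu$ is regular in $V_1$. Then, in $V_1^{\P}$,
  every $\lambda$-system of width at most $\theta$ has a cofinal branch.
\end{theorem}

\begin{proof}
  Work in $V_1$. Let $p$, with stem $s$, force that $\dot{\prec}$ is the relation of such a system.
  We may take its $\alpha$-th level to be $\{\alpha\} \times \theta$.

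  \begin{claim} \label{stem_claim}
    There are $\xi < \theta$ and an unbounded $I \subseteq \lambda$ such that, for all
    $\alpha < \beta$ in $I$, some direct extension of $p$ forces
    $(\alpha,\xi) \mathrel{\dot{\prec}} (\beta,\xi)$.
  \end{claim}

  \begin{proof}
    Let $j : V_1 \rightarrow M$ witness that $\kappa$ is $\lambda$-supercompact, and let
    $\gamma := \sup j[\lambda] < j(\lambda)$. By Fact \ref{prikry_fact} in $M$, a single direct
    extension $q$ of $j(p)$ decides all of the statements
    $(j(\alpha),\xi) \mathrel{j(\dot{\prec})} (\gamma,\zeta)$ for $\alpha < \lambda$ and
    $\xi, \zeta < \theta$. For each $\alpha$, it forces at least one of them. Fix a pair
    $(\xi,\zeta)$ that works for all $\alpha$ in an unbounded set $I$. For $\alpha < \beta$ in $I$,
    $q$ forces $(j(\alpha),\xi) \mathrel{j(\dot{\prec})} (j(\beta),\xi)$. The claim follows by
    elementarity.
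  \end{proof}

  For a stem $t$ and $\alpha < \beta$ in $I$, write $\alpha \mathrel{R_t} \beta$ if some extension
  of $p$ with stem $t$ forces $(\alpha,\xi) \mathrel{\dot{\prec}} (\beta,\xi)$. Conditions with the
  same stem have a common direct extension. So $R_t$ is transitive, and the $R_t$-predecessors of
  any point form a chain.

  For $0 < m < \omega$, let $T_m$ be the set of stems that extend $s$ by $m$ terms, and let $W_m$
  be the ultrafilter on $T_m$ given by the Fubini product of $U_{|s|}, \ldots, U_{|s|+m-1}$. By
  Claim \ref{stem_claim},
  \begin{equation} \label{large_eq}
    \{t \in T_m \mid \alpha \mathrel{R_t} \beta\} \in W_m
    \quad \text{for all } \alpha < \beta \text{ in } I.
  \end{equation}

  \begin{claim} \label{measure_claim}
    For each $m > 0$, there are sets $B^m_\alpha \in W_m$, for $\alpha \in I$, such that
    $\alpha \mathrel{R_t} \beta$ whenever $\alpha < \beta$ and $t \in B^m_\alpha \cap B^m_\beta$.
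  \end{claim}

  \begin{proof}
    Note that $T_m \in V$, and fix $n > 0$ with $T_m \in V_{\kappa_n}$. In $V$, let $i$ witness that
    $\kappa_n$ is $\lambda$-supercompact. Let $F$ be generic over $V_1$ for
    $\Q := \Add(\kappa, i(\nu^{++}) \setminus i[\nu^{++}])$. In $V_1[F]$, $i$ lifts to an
    elementary embedding with domain $V_1$. The lifted embedding fixes each element of $T_m$ and
    each subset of $T_m$ in $V_1$. Since $\Q \times \Q$ has the $\kappa^+$-cc, $\lambda$ remains
    regular, and a subset of $\lambda$ lies in $V_1$ whenever all of its proper initial segments do
    (see \cite{unger}).

    Fix $\gamma \in i(I)$ above $\sup i[\lambda]$. For $t \in T_m$, let
    \[
      b_t := \{\alpha \in I \mid i(\alpha) \mathrel{i(R_t)} \gamma\}.
    \]
    By elementarity, $b_t$ is an $R_t$-chain, and, for $\beta \in b_t$, the set $b_t \cap \beta$
    consists exactly of the $R_t$-predecessors of $\beta$. Hence $b_t \in V_1$ if $b_t$ is
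    unbounded in $\lambda$. By the chain condition, there is a sequence
    $\langle \mc B_t \mid t \in T_m \rangle \in V_1$ such that each $\mc B_t$ is a set of at most
    $\kappa$ many $R_t$-chains, and $b_t \in \mc B_t$ whenever $b_t$ is unbounded.

    Choose $\alpha^* \in I$ that is above every bounded $b_t$ and is so large that, for each $t$,
    distinct members of $\mc B_t$ differ below $\alpha^*$. Let $b'_t$ be the member of $\mc B_t$
    whose intersection with $\alpha^*$ is the set of $R_t$-predecessors of $\alpha^*$, if there is
    one, and let $b'_t := \emptyset$ otherwise. Then $\langle b'_t \mid t \in T_m \rangle \in V_1$,
    and $b'_t = b_t$ whenever $\alpha^* \in b_t$. In $V_1$, define
    $B^m_\alpha := \{t \in T_m \mid \alpha \in b'_t\}$.

    Since each $b'_t$ is an $R_t$-chain, it remains to check that $B^m_\alpha \in W_m$. By
    \eqref{large_eq} and elementarity, $\{t \in T_m \mid \alpha, \alpha^* \in b_t\} \in i(W_m)$. This
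    set is contained in $B^m_\alpha = i(B^m_\alpha)$, so $B^m_\alpha \in W_m$.
  \end{proof}

  Using the normality of the measures, choose for each $\alpha \in I$ a direct extension
  $p_\alpha$ of $p$ such that, for all $m > 0$, every $t \in T_m$ that is the stem of an extension
  of $p_\alpha$ belongs to $B^m_\alpha$. Suppose that $\alpha < \beta$ are in $I$ and that $r$, with
  stem $t$, extends both $p_\alpha$ and $p_\beta$. Then $\alpha \mathrel{R_t} \beta$, by Claim
  \ref{stem_claim} if $t = s$ and by Claim \ref{measure_claim} otherwise. So $r$ is compatible with
  a condition forcing $(\alpha,\xi) \mathrel{\dot{\prec}} (\beta,\xi)$.

  It follows that, for any generic $G$, the set $\{(\alpha,\xi) \mid p_\alpha \in G\}$ is a chain in
  the system. Since $\P$ has the $\lambda$-cc, some extension of $p$ forces that $p_\alpha$ is in
  the generic filter for unboundedly many $\alpha$. This extension forces that the system has a
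  cofinal branch.
\end{proof}

\begin{proof}[Proof of Theorem C]
  Let $G$ be $\P$-generic over $V_1$, and let $\mu := \kappa$. By Fact \ref{prikry_fact}, $\mu$ is a
  strong limit cardinal of countable cofinality in $V_1[G]$, and
  $2^\mu \geq (\nu^{++})^V = \mu^{++}$. The models $V_1$ and $V_1[G]$ have the same sets of rank
  less than $\mu$. In $V_1$, $\rho$ is strongly compact, so every system of width less than $\rho$
  on a $\rho$-directed order has a cofinal branch, and this includes the concrete systems
  \cite[\S 3]{lh}. This gives clause (2), and clause (3) for $\lambda < \mu$. For
  $\lambda > \mu$, clause (3) follows from Theorem \ref{branch_thm}.
\end{proof}

In this model, Theorems \ref{cover_thm} and \ref{product_thm} show that some countable product of
regular cardinals from $[\rho,\mu)$ carries a strongly unbounded subadditive $\omega$-coloring.
No single regular cardinal $\geq \rho$ does, since such a coloring yields a system of countable
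width without a cofinal branch \cite[\S 4]{lh}. So products are also needed in Theorem B.

Besides Question \ref{tp_q}, we leave the following open.

\begin{question}
  Can the assumption $\kappa^{\aleph_0} < \mu$ be dropped from Theorem A(2)? Does Theorem B extend
  from subadditive colorings to arbitrary systems of countable width?
\end{question}

\begin{thebibliography}{99}

\bibitem{abraham_magidor}
Uri Abraham and Menachem Magidor.
\newblock Cardinal arithmetic.
\newblock In {\em Handbook of set theory}, pages 1149--1227. Springer, 2010.

\bibitem{adkisson}
William Adkisson.
\newblock A note on narrow systems.
\newblock 2026. arXiv:2610.00934.

\bibitem{gitik_sharon}
Moti Gitik and Assaf Sharon.
\newblock On {SCH} and the approachability property.
\newblock {\em Proc. Amer. Math. Soc.}, 136(1):311--320, 2008.

\bibitem{jech}
Thomas Jech.
\newblock {\em Set theory}.
\newblock Third millennium edition. Springer, 2003.

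\bibitem{lh_squares}
Chris Lambie-Hanson.
\newblock Squares and narrow systems.
\newblock {\em J. Symb. Log.}, 82(3):834--859, 2017.

\bibitem{lh}
Chris Lambie-Hanson.
\newblock Narrow systems revisited.
\newblock {\em Bull. Lond. Math. Soc.}, 56(6):1967--1987, 2024.
\newblock Section numbers refer to arXiv:2304.02132v1.

\bibitem{lh_s}
Chris Lambie-Hanson and \v{S}\'{a}rka Stejskalov\'{a}.
\newblock Guessing models, trees, and cardinal arithmetic.
\newblock 2023. arXiv:2303.01366.

\bibitem{laver}
Richard Laver.
\newblock Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed
forcing.
\newblock {\em Israel J. Math.}, 29(4):385--388, 1978.

\bibitem{magidor_shelah}
Menachem Magidor and Saharon Shelah.
\newblock The tree property at successors of singular cardinals.
\newblock {\em Arch. Math. Logic}, 35(5-6):385--404, 1996.

\bibitem{matet}
Pierre Matet.
\newblock Piece selection and cardinal arithmetic.
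\newblock 2019. arXiv:1908.04375.

\bibitem{neeman}
Itay Neeman.
\newblock Aronszajn trees and failure of the singular cardinal hypothesis.
\newblock {\em J. Math. Log.}, 9(1):139--157, 2009.

\bibitem{sharon_viale}
Assaf Sharon and Matteo Viale.
\newblock Some consequences of reflection on the approachability ideal.
\newblock {\em Trans. Amer. Math. Soc.}, 362(8):4201--4212, 2010.

\bibitem{shelah}
Saharon Shelah.
\newblock {\em Cardinal arithmetic}, volume~29 of {\em Oxford Logic Guides}.
\newblock Oxford University Press, 1994.

\bibitem{solovay}
Robert~M. Solovay.
\newblock Strongly compact cardinals and the {GCH}.
\newblock In {\em Proceedings of the Tarski Symposium}, pages 365--372. Amer. Math. Soc., 1974.

\bibitem{unger}
Spencer Unger.
\newblock Fragility and indestructibility {II}.
\newblock {\em Ann. Pure Appl. Logic}, 166(11):1110--1122, 2015.

\bibitem{usuba}
Toshimichi Usuba.
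\newblock Ineffability of $\mathcal{P}_\kappa \lambda$ for $\lambda$ with small cofinality.
\newblock {\em J. Math. Soc. Japan}, 60(3):935--954, 2008.

\bibitem{viale}
Matteo Viale.
\newblock The proper forcing axiom and the singular cardinal hypothesis.
\newblock {\em J. Symbolic Logic}, 71(2):473--479, 2006.

\end{thebibliography}

\end{document}
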